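\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Ch}{\mathcal{C}}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\begin{document}

\title[Uno's conjecture and character triples]{From Uno's conjecture to
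the character triple conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For primes $p\geq 5$, Uno's refinement of Dade's projective conjecture
implies Sp\"ath's character triple conjecture for every finite group
which avoids a thin family of linear and unitary sections. If the outer
automorphisms form a nilpotent group, the resulting bijections can be
chosen to respect Uno's congruences as well.
\end{abstract}

\maketitle

Kessar and Linckelmann \cite{KL} derived the Alperin--McKay conjecture
from Dade's ordinary conjecture. Both conjectures count characters,
whereas reductions to simple groups rely on statements of another kind.
Sp\"ath's character triple conjecture \cite[6.3]{Sp} asks for bijections
compatible with automorphisms, with Clifford theory and with the blocks
of all intermediate groups. It implies Dade's projective conjecture
\cite[15.5]{Da94}, and Rossi \cite{Ros} reduced it to quasi-simple
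groups. Uno \cite{Uno} refined Dade's conjecture in a purely numerical
way, by adding the degree congruences of Isaacs and Navarro \cite{IN}.
We prove that these congruences force the bijections to exist.

Let $p$ be a prime. For $S=\PSL_n(q)$ or $\PSU_n(q)$ with $n\geq 3$, let
$\Delta$ be the cyclic group of outer diagonal automorphisms, and let
$\Theta$ be the image of $\Out(S)$ in $\Aut(\Delta/\Phi(\Delta))$. Call
$S$ {\it excluded} if $p$ divides $|\Theta|$, or if $p$ is a Fermat prime
and $\Theta$ is not cyclic. In the first case $q$ is a $p$-th power and
$n$ has a prime divisor congruent to $1$ modulo $p$. In the second,
$|\Delta|$ has two distinct odd prime divisors.

\begin{thm} \label{Theorem1}
Let $p\geq 5$. If Uno's projective conjecture holds for all $p$-blocks
of finite groups, then the character triple conjecture holds at $p$ for
every finite group in which no excluded group is involved.
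\end{thm}

Behind this is a result which does not use the classification of finite
simple groups. Call a finite group $E$ {\it admissible} if it is a section
of some $S_4\times C_n$, or if it is supersolvable and has a nilpotent
normal subgroup $F$ such that $E/F$ is a $p'$-group of the form $C_n$ or
$C_n\times C_2$, and is cyclic when $p$ is a Fermat prime. Sections of
admissible groups are admissible.

\begin{thm} \label{Theorem2}
Let $p\geq 5$, and suppose that Uno's projective conjecture holds for all
$p$-blocks of finite groups. Let $G$ be a normal subgroup of a finite
group $A$ such that $A/GC_A(G)$ is admissible. Then the character triple
conjecture holds for the $p$-blocks of $G$ with respect to $A$. If
$A/GC_A(G)$ is nilpotent, the bijections can be chosen to preserve
residues modulo $p$ up to sign.
\end{thm}

Both theorems are conditional, and they fall short of the full
implication: we do not settle the excluded groups, and we obtain nothing
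for $p\leq 3$, where Uno's congruences are empty.

We apply Uno's conjecture to subgroups of wreath products, and expand the
resulting identities in terms of numbers of epimorphisms from surface
groups. This extends Th\'evenaz's use of commuting pairs \cite{Th}.
Surface counts also appear, in a different way, in the recently announced
proof of Alperin's weight conjecture \cite{OAI}. To find enough nonzero
coefficients we use the counting methods of Hall \cite{Ha} and Gasch\"utz
\cite{Ga}.

Let $\CO$ be a sufficiently large complete discrete valuation ring of
characteristic zero with algebraically closed residue field $k$ of
characteristic $p$. For an irreducible character $\psi$ of a finite group
$L$ write
$$\lambda(\psi)=|L|/\psi(1)=p^{d(\psi)}r(\psi)$$
with $r(\psi)$ prime to $p$. We call $r(\psi)$ the {\it residue} of
$\psi$. If $Z$ is a central $p$-subgroup of $H$, then $\Ch(H|Z)$ is the
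set of chains $\sigma=(Z=Q_0<\cdots<Q_l)$ of $p$-subgroups of $H$, and
$|\sigma|=l$. For $L\leq H$ and $a$ in a group algebra of $H$, let $a|_L$
be the part of $a$ supported on $L$. For an idempotent $e\in Z(kH)$, let
$\Irr(L,e)$ consist of those $\psi\in\Irr(L)$ whose central character,
reduced to $k$, is $1$ on $e|_L$. If $L$ is a chain stabiliser $H_\sigma$,
this says that the block of $\psi$ induces to a block in $e$, and the
value is $0$ otherwise \cite[3.2]{KR}. We write $\Irr(L,e|\mu)$ for the
subset of characters lying over $\mu\in\Irr(Z)$.

By {\it Uno's projective conjecture} we mean the statement that
$$\sum_{\sigma\in\Ch(H|Z)/H}(-1)^{|\sigma|}\,
|\{\psi\in\Irr(H_\sigma,B|\mu) : d(\psi)=d,\ r(\psi)\equiv\pm a
\bmod p\}|=0$$
for all $\mu$, $d$, $a$ and all blocks $B$ of $H$ with defect groups
different from $Z$. It involves neither group automorphisms nor Galois
automorphisms. {\it From now on $p\geq5$, and we assume this conjecture.}

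An alternating sum over orbits of chains, whose terms depend only on the
conjugacy class of the stabiliser, is unchanged if the poset of
$p$-subgroups properly containing $Z$ is replaced by an equivariantly
homotopy equivalent poset, or if only normal chains are used; see
\cite[3.3]{KR} and \cite{ThW}. We use this without further comment.

Let $\eta$ be a character of $\FF_p^\times/\{\pm1\}$. Let
$\xi:\QQ_{>0}\to\CC^\times$ be a homomorphism which agrees with $\eta$ on
integers prime to $p$ and for which $\xi(p)$ is transcendental. A {\it
system} $(H,N,Z,e,\mu)$ consists of a finite group $H$, a normal subgroup
$N$, a $p$-subgroup $Z\leq N\cap Z(H)$, a character $\mu\in\Irr(Z)$, and
an $H$-stable sum $e$ of blocks of $kN$ with defect groups different from
$Z$. For a normal subgroup $M$ of $H$ containing $N$ put
$$\Sigma(H,M)=\sum_{\sigma\in\Ch(M|Z)/H}(-1)^{|\sigma|}
\sum_{\psi\in\Irr(H_\sigma,e|\mu)}\xi(\lambda(\psi)).$$
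Our assumption gives $\Sigma(H,H)=0$.

Let $X$ be the set of $N$-orbits $x$ of pairs $(\sigma,\theta)$ with
$\sigma\in\Ch(N|Z)$ and $\theta\in\Irr(N_\sigma,e|\mu)$. Put
$\epsilon(x)=(-1)^{|\sigma|}$, and write $\lambda(x)$, $d(x)$, $r(x)$ for
the invariants of $\theta$. The group $K=H/N$ acts on $X$, and the
obstruction to extending $\theta$ to $H_{\sigma,\theta}$ is a class
$\alpha_x\in H^2(K_x,\CC^\times)$. Let $u(K,\alpha)$ be the sum of
$\xi(|K|/\psi(1))$ over the irreducible $\alpha$-projective characters
$\psi$ of $K$. By Clifford theory,
\begin{equation} \label{eq:clifford}
\Sigma(H,N)=\sum_{x\in X/K}\epsilon(x)\,\xi(\lambda(x))\,u(K_x,\alpha_x).
\end{equation}
The next two results are cancellation arguments of the kind used by
Robinson \cite{Rob}. We give proofs since residues have to be tracked.

\begin{lem} \label{lem:compare}
We have $\Sigma(H,M)=\sum_\tau(-1)^{|\tau|}\Sigma(H_\tau,N_\tau)$, where
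$\tau$ runs over the $H$-orbits of chains in $\Ch(M|Z)$ whose last term
$Q$ satisfies $Q\cap N=Z$. Each $(H_\tau,N_\tau,Z,e|_{N_\tau},\mu)$ is a
system.
\end{lem}

\begin{proof}
Here $N_\tau/Z=C_{N/Z}(Q)$. A chain in $\Ch(M|Z)$ consists of a unique
$\tau$ followed by a chain, possibly empty, of $p$-subgroups $R>Q$ with
$R\cap N\neq Z$. The maps $R\mapsto R\cap N_\tau$ and $R'\mapsto R'Q$ are
$H_\tau$-homotopy equivalences between the poset of these $R$ and that of
the $p$-subgroups $R'>Z$ of $N_\tau$. This gives the formula.

The idempotent $e$ is supported on $p$-regular elements, and those in
$N_\tau$ centralise $Q$. Thus $e|_{N_\tau}=\Br_Q(e)$ is an idempotent. A
block of $N_\tau$ in it with defect group $Z$ would be a block of
$N_\tau Q=N_{NQ}(Q)$ with defect group $Q$. Its Brauer correspondent in
$NQ$ would cover a block in $e$ with defect group $Q\cap N=Z$, which is
impossible.
\end{proof}

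\begin{pro} \label{pro:relative}
For every system we have $\Sigma(H,N)=0$.
\end{pro}

\begin{proof}
We use induction on $|H:Z|$ and then on $|N|$. We may assume that
$O_p(N)=Z$, since otherwise the poset is $H$-contractible.

Suppose first that $e$ is the sum of the $H$-conjugates of a nilpotent
block $b$. The character triple conjecture holds for $b$ by
\cite[\S3]{Ros}. By (\ref{eq:clifford}), it suffices to show that
$r(\theta)^2$ modulo $p$ is the same for all normal chains $\sigma$ and
all $\theta\in\Irr(N_\sigma,b)$. By \cite{BrPu}, the characters in a
nilpotent block $c$ of a group $L$ with defect group $D$ have a common
residue $r(c)$, and $r(c)^{-2}=|D|\dim(kLc)/|L|^2$. Modulo $p$ this number
is preserved by the Brauer correspondence, as one sees from the Green
correspondence for the bimodule $kLc$. Now let $c$ be a block inducing to
$b$ in the stabiliser of a normal chain or of a $b$-Brauer pair. Then $c$
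is nilpotent, a maximal $c$-Brauer pair $(R,f)$ is a $b$-Brauer pair, and
we get $r(c)^2\equiv r(f)^2$. If $(R,f)$ is not a maximal $b$-Brauer pair,
then $f$, as a block of $N_N(R,f)$, has the same residue and a defect
group larger than $R$. By descending induction $r(f)^2$ modulo $p$ is
independent of $(R,f)$, as required.

Suppose next that $N_1=O^p(N)Z$ is smaller than $N$. Then $e\in kN_1$.
Blocks of $N_1$ with defect group $Z$ are covered by nilpotent blocks of
$N$ (see \cite{KP}), and have just been dealt with. For the remaining part
of $e$, apply Lemma \ref{lem:compare} to $N_1\leq N$; all terms vanish by
induction. So we may assume $N=O^p(N)Z$.

Put $U=O_p(H)$. Since $[U,N]\leq Z$, the $p$-regular elements of $N$
centralise $U$, and hence so does $N$. Suppose that $U\neq Z$. The
Clifford correspondence preserves $\lambda$, so it suffices to treat the
sum for $H_\varphi$ over the characters above a fixed
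$\varphi\in\Irr(U|\mu)$. There is a central extension $\tilde H$ of
$H_\varphi$ by a cyclic $p$-group $W$, inflated from $H_\varphi/U$, to
which $\varphi$ has an extension $\tilde\varphi$ of $p$-power
determinantal order. Let $\hat H=\tilde H/U$, and let $\hat N$ be the
preimage of $NU/U$ in $\hat H$, so that $\hat N/W\cong N/Z$. Let $\hat e$
be the central idempotent of $k\hat N$ with the same image in $k[N/Z]$ as
$e$. The $p$-regular lifts of $p$-regular elements of $N$ act as scalars
in $\tilde\varphi$, hence trivially. Therefore the bijections
$\hat\psi\mapsto\tilde\varphi\hat\psi$ match the conditions imposed by
$\hat e$ and $e$. They multiply $\lambda$ by a constant. Our sum is thus a
multiple of $\Sigma(\hat H,\hat N)$, which is zero by induction.

Finally, if $U=Z$, apply Lemma \ref{lem:compare} with $M=H$. The left side
is zero, and so are the terms with $|\tau|>0$, because there $H_\tau<H$.
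\end{proof}

Let $\pi_g$ be the fundamental group of a closed oriented surface of genus
$g\geq 2$. A homomorphism $\rho:\pi_g\to K$ to a finite group has a class
$[\rho]$ in $H_2(K)=H_2(K,\ZZ)$. We regard $H^2(K,\CC^\times)$ as the
character group of $H_2(K)$. The twisted form of Frobenius' formula
\cite{Tu} reads
$$\sum_{\rho:\pi_g\to K}\alpha([\rho])=
|K|\sum_\psi\bigl(|K|/\psi(1)\bigr)^{2g-2},$$
with $\psi$ running over the irreducible $\alpha$-projective characters.

Let $\CR$ be the $\CC$-algebra of functions of $g$ with basis
$g\mapsto\lambda^{2g-2}$, for $\lambda\in\QQ_{>0}$. Sending this function
to $\xi(\lambda)$ defines an algebra homomorphism $\xi:\CR\to\CC$. Let
$s_{K,h}(g)$ be the number of epimorphisms $\pi_g\to K$ of class $h$. By
Fourier inversion and induction on $|K|$ we have $s_{K,h}\in\CR$, and
\begin{equation} \label{eq:expand}
|K|\,u(K,\alpha)=\sum_{L\leq K}\ \sum_{h\in H_2(L)}\xi(s_{L,h})\,\alpha(h).
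\end{equation}

Call $(K,h)$ {\it visible} if $\xi(s_{K,h})\neq0$, and call $K$ visible if
this holds for some $h$. A {\it datum} over a finite group $E$ is a
quadruple $(K,h,K_1,f)$, where $(K,h)$ is visible, $K_1\leq K$, and
$f:K_1\to E$ is an epimorphism. Its {\it degree} is $n=|K:K_1|$, and its
{\it class} is $f_*(\tr h)\in H_2(E)$, where $\tr$ is the transfer to
$K_1$. If $\rho:\pi_g\to K$ is an epimorphism of class $h$, then
$\pi'=\rho^{-1}(K_1)$ is a surface group of genus $g'$ with
$2g'-2=n(2g-2)$, and the class of the datum is $[f\rho|_{\pi'}]$.

\begin{pro} \label{pro:marks}
Let $(A,N,Z,e,\mu)$ be a system, with set of pairs $X$, and let $E=A/N$.
If there is a datum over $E$ of degree $n$ and class $h_0$, then for every
$d$,
$$\sum_{x\in X^E,\ d(x)=d}\epsilon(x)\,\eta(r(x))^n\,\alpha_x(h_0)=0.$$
\end{pro}

\begin{proof}
The datum $(K,h,K_1,f)$ induces a homomorphism $K\to E\wr S_n$. Pull back
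$A\wr S_n$ along it, and divide by the kernel $Z_0$ of $\mu^{\otimes n}$
on $Z^n$. We obtain a group $H$ with normal subgroup $N^n/Z_0$ and
quotient $K$, and with $e^{\otimes n}$ and $\mu^{\otimes n}$ this gives a
system. Replacing a $p$-subgroup of $N^n$ by the product of its
projections is an equivariant homotopy equivalence, so we may use chains
of product subgroups only. Let $Y$ be the corresponding set of orbits of
pairs, and put
$$m(L,h')=\sum_{y\in Y^L}\epsilon(y)\,\xi(\lambda(y))\,\alpha_y(h')
\qquad(L\leq K,\ h'\in H_2(L)).$$

Let $\beta\in H^2(K,\CC^\times)$. Pulling back to $H$ a cyclic central
extension of $K$, and absorbing its kernel into the normal subgroup, gives
a system in which every $\alpha_y$ is multiplied by $\beta$. Apply
Proposition \ref{pro:relative} to the preimage of $K'\leq K$. By
(\ref{eq:clifford}) and (\ref{eq:expand}),
$$\sum_{L\leq K'}\ \sum_{h'\in H_2(L)}
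\xi(s_{L,h'})\,\beta(h')\,m(L,h')=0.$$
As $K'$ is arbitrary, the inner sum vanishes for each $L$. Taking $L=K$
and varying $\beta$ gives $\xi(s_{K,h})m(K,h)=0$, and so $m(K,h)=0$.

An element of $Y$ is an $n$-tuple of $N$-orbits of pairs
$(\sigma_i,\theta_i)$, where the $\sigma_i$ are weakly increasing chains
of one length whose product is strictly increasing. In a $K$-fixed tuple
the components are conjugate, so each $\sigma_i$ is strict. Thus taking
the first component is a sign-preserving bijection $y\mapsto x$ from $Y^K$
to $X^E$. We have $\lambda(y)=\lambda(x)^n/|Z_0|$. By tensor induction,
$\alpha_y$ is the corestriction of $f^*\alpha_x$, whence
$\alpha_y(h)=\alpha_x(h_0)$. Since $\xi(p)$ is transcendental, the
equation $m(K,h)=0$ separates according to the defect.
\end{proof}

It remains to construct enough data. Let $(K,h)$ be visible and let
$K^\circ\to K$ be an epimorphism. Consider a property of homomorphisms
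$\pi_g\to K^\circ$ which depends only on their image $K'$ and their class
$h'\in H_2(K')$. Suppose that every epimorphism $\pi_g\to K$ of class $h$
has $\nu(g)$ lifts with this property, where $\nu\in\CR$ and
$\xi(\nu)\neq0$. Then $s_{K,h}\nu$ is a sum of functions $s_{K',h'}$, so
one of the pairs $(K',h')$ with the property is visible. It maps onto
$(K,h)$, and we say that $K'$ is {\it visible over} $(K,h)$.

\begin{lem} \label{lem:basic}
\begin{enumerate}
\item Cyclic groups are visible. If $n$ is even, then
$(C_n\times C_2,h)$ is visible for the nonzero class $h$.
\item If $(K,h)$ and $L$ are visible, and $K$ and $L$ have no common
simple quotient, then $K\times L$ is visible over $(K,h)$.
\item Let $(K,h)$ be visible and let $M$ be a simple $\FF_tK$-module, for
a prime $t$. Then $M\rtimes K$ is visible over $(K,h)$ if $t=p$. The same
holds if $M$ is nontrivial and either $\xi(|M|)\neq1$ or
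$H^1(K,M)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The counts in (i) are products of functions $c\lambda^{2g-2}$ with
$c\neq0$ and functions $t^{2g}-1$ with $t$ prime, and $t^2\xi(t)\neq1$. In
(ii) the counts multiply. In (iii) the number of surjective lifts is
$$|Z^1(\pi_g,M)|-|Z^1(K,M)|=|M|^{2g-1}|M_K|-|Z^1(K,M)|.$$
Its image under $\xi$ is transcendental if $t=p$, and equals
$|M|(\xi(|M|)-|H^1(K,M)|)$ if $M$ is nontrivial. For $t\neq p$ the number
$\xi(|M|)$ is a root of unity.
\end{proof}

Let $S=\PSL_2(r)$, where $r$ is a prime with $r\equiv1\bmod4$ and
$r\not\equiv0,\pm1\bmod p$. Put
$$c(\eta)=\bigl(\eta(r)-1\bigr)
\bigl(\eta(\tfrac{r+1}2)-\eta(\tfrac{r-1}2)\bigr).$$
This depends only on $r$ modulo $p$.

\begin{lem} \label{lem:psl}
The following hold for all sufficiently large such $r$.
\begin{enumerate}
\item If $c(\eta)\neq0$, then $S$ is visible.
\item Let $(K,h)$ be a given visible pair, and let $\Omega$ be a primitive
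$K$-set of size $n>2$, not necessarily faithful. If
$c(\eta^n)\neq c(\eta)$, then $S\wr_\Omega K$ is visible over $(K,h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_S$ count all epimorphisms $\pi_g\to S$, and write $u(L)=u(L,1)$.
Let $B$ be a Borel subgroup of $S$, let $D$ and $D'$ be dihedral of orders
$r-1$ and $r+1$, and let $T$ be cyclic of order $(r-1)/2$. Hall's
computation of the M\"obius function of $S$ \cite{Ha} gives
$$\xi(s_S)/|S|=u(S)-u(B)-u(D)-u(D')+u(T)+O(1).$$
The remaining terms come from subgroups of order at most $60$, with
coefficients depending only on $r$ modulo $40$. Note that $S$ is a
$p'$-group, so all values of $\xi$ involved are roots of unity. Put
$a=\eta(r)$ and $b_\pm=\eta((r\pm1)/2)$. From the character degrees, the
five values of $u$ are, up to $O(1)$,
$$\tfrac r4a(b_-+b_+),\qquad \tfrac r2ab_-,\qquad \tfrac r4b_-,\qquad
\tfrac r4b_+,\qquad \tfrac r2b_-.$$
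Hence $\xi(s_S)/|S|=c(\eta)r/4+O(1)$, which proves (i).

For (ii) take $r>|K|$. Let $\rho:\pi_g\to K$ be onto, with kernel $\pi_0$,
and let $\pi'$ be the preimage of a point stabiliser. Each homomorphism
$\phi:\pi'\to S$ comes from $|S|^{n-1}$ lifts of $\rho$ to
$S\wr_\Omega K$. If $\phi$ is onto, then so is $\phi|_{\pi_0}$, and by
primitivity the normaliser of $\ker(\phi|_{\pi_0})$ is $\pi'$ or $\pi_g$.
In the first case $\pi_0$ maps onto $S^n$, and the lifts are surjective.
In the second they are not, and $\phi$ extends uniquely to a map
$\pi_g\to\Aut(S)$. Its image is $S$, because $|\Out(S)|=2$ and $\pi'$ is
maximal of index $n>2$. Conversely, every epimorphism $\pi_g\to S$
restricts to such a $\phi$. There are therefore
$|S|^{n-1}(s_S(g')-s_S(g))$ surjective lifts. The image of this function
under $\xi$ is $|S|^n\bigl((c(\eta^n)-c(\eta))r/4+O(1)\bigr)$.
\end{proof}

Keep the notation of this proof. If $t$ is an odd prime dividing $r-1$,
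then the permutation module of $S$ on the projective line over $\FF_r$,
with coefficients in $\FF_t$, is $\FF_t\oplus\St$ with $\St$ simple
\cite{Mo}. We have $H^1(S,\St)=H^1(B,\FF_t)\neq0$. Since $D$ is
intransitive, $\St$ has a nonzero $D$-invariant linear form. Moreover $D$
has a quotient of order $2$, and $|S:D|=r(r+1)/2$ is odd.

\begin{lem} \label{lem:excess}
Let $\bar E$ be $S_3$, or a cyclic $p'$-group, or, if $p$ is not a Fermat
prime, a $p'$-group $C_n\times C_2$. Let $\bar h\in H_2(\bar E)$, let
finitely many finite simple $\bar E$-modules $V$ be given, and let $s>0$.
For a suitable $\eta$ there is a datum $(K,h,K_1,f)$ over $\bar E$ of class
$\bar h$, with $\eta^{|K:K_1|}=1$ and with $|H^1(K_1,V)|\geq s$ for each
$V$. If $\bar E=1$, then $\eta^{|K:K_1|}$ can instead be any prescribed
character of $\FF_p^\times/\{\pm1\}$.
\end{lem}

\begin{proof}
We repeatedly replace $K$ by a group $K'$ visible over $(K,h)$, and $K_1$
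by a subgroup $K_1'$ of $K'$ mapping onto $K_1$. This multiplies the degree
and the class by one and the same integer, and it does not decrease any
$H^1(K_1,V)$. If $K_1'$ maps onto $V\rtimes K_1$ over $K_1$, then this
cohomology group grows.

If $V$ has characteristic $p$, choose a simple submodule $M$ of the
$K$-module coinduced from $V$, and take $K'=M\rtimes K$ and
$K_1'=M\rtimes K_1$. By Lemma \ref{lem:basic} this can be repeated as often
as needed, and the degree does not change. It remains to treat modules of
characteristic $t\neq p$.

{\it The case $\bar E=1$.} Take $\eta$ faithful. Then $c(\eta)\neq0$ for
$r\equiv2\bmod p$. For large such $r$ with $r\equiv1\bmod 4t(p-1)$,
consider $S$ if $t=2$, and $\St\rtimes S$ if $t$ is odd. This group is
visible, and its only simple quotient is $S$. The preimage of $D$ has a
quotient $C_t$, and its index is $1$ modulo $p-1$. Let $K$ be the direct
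product of many such groups, with distinct primes $r$, and of a cyclic
group $C_j$. Let $K_1$ be the product of the preimages of the groups $D$.
The degree is congruent to $j$ modulo $p-1$, and $j$ is arbitrary.

For the other cases choose a prime $m$ dividing $(p-1)/2$, odd unless $p$
is a Fermat prime, and take $\eta$ of order $m$. Of the $p-3$ possible
residues $r$, at most $2((p-1)/m-2)$ satisfy $\eta(r)=1$ or
$\eta((r+1)/(r-1))=1$. So some residue has $c(\eta)\neq0$. We have
$$c(\eta)=\eta\bigl((r^3-r)/4\bigr)\,\overline{c(\eta)}.$$
Replacing $r$ by $r^{-1}$ keeps $c(\eta)$ nonzero and multiplies the first
factor on the right by $\eta(r)^{-4}$. Hence for odd $m$ we may assume that
$c(\eta)$ is not real. All primes $r$ below are large, lie in this residue
class, and are $1$ modulo $4m$. Call a primitive $K$-set $\Omega$ {\it
suitable} if $|\Omega|>2$ and either $m$ divides $|\Omega|$, or $m$ is odd
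and divides $|\Omega|+1$. Lemma \ref{lem:psl}(ii) applies to suitable sets.

Given a suitable $\Omega$ and a prime $t\neq p$, take $r\equiv1\bmod t$ and
put
\begin{equation} \label{eq:step}
K'=\St^\Omega\rtimes(S\wr_\Omega K),\qquad
K_1'=\St^\Omega\rtimes(D\wr_\Omega K_1),
\end{equation}
omitting the direct sum $\St^\Omega$ if $t=2$. The module $\St^\Omega$ is
simple, and has nonzero first cohomology by Shapiro's lemma. Thus $K'$ is
visible over $(K,h)$. The degree is multiplied by an odd number, and $K_1'$
maps onto $\FF_t\Omega\rtimes K_1$. Say that $\Omega$ {\it serves} $V$ if
the stabiliser in $K_1$ of some point acts trivially on $V$. Then $V$ is a
quotient of $\FF_t\Omega$, and $\Omega$ still serves $V$ after any of our
replacements. Iterating (\ref{eq:step}), we see that it suffices to find a
datum of class $\bar h$ and of degree divisible by $m$ for which each $V$
is served by a suitable set. Here we use that $|H_2(\bar E)|\leq2$.

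{\it The case where $\bar E$ is cyclic or $S_3$.} Then $H_2(\bar E)=0$.
Take $K=S$ with $r\equiv1\bmod 4m|\bar E|$, and $K_1\cong\bar E$ inside
$D$. The set of the $r(r-1)/2$ conjugates of $D'$ is suitable. A
nonidentity element fixes at most $r$ of its points, so $K_1$ has a regular
orbit.

{\it The remaining case.} Here $m$ is odd, and $\bar E=T\times J_0$, where
$J_0$ is a cyclic $m$-group and $T$ is noncyclic of order prime to $mp$.
Begin with $K=K_1=T\times C_m$ and its nonzero class, which is visible by
Lemma \ref{lem:basic}. With $J=C_m$ and $\Omega$ the regular $J$-set, the
following holds:
\begin{itemize}
\item[$(*)$] $K_1$ has odd index and maps onto a cyclic $m$-group $J$, and
the stabiliser in $K_1$ of a point of a suitable set $\Omega$ maps
trivially to $J$.
\end{itemize}
Given $(*)$, apply (\ref{eq:step}) with $t=m$. Then $K_1'$ maps onto
$\FF_mJ\rtimes J$. This group contains a cyclic subgroup $J'$ of order
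$m|J|$ which projects onto $J$ and meets the complement $J$ trivially.
Replace $K_1'$ by the preimage of $J'$; this multiplies the degree by a
positive power of $m$. The affine action of $K'$ on $\St^\Omega$ is
suitable, and the stabiliser of $0$ maps trivially to $J'$. So $(*)$ holds
for $J'$. After one or more steps, the degree is an odd multiple of $m$ and
$J$ maps onto $J_0$. We then have a datum over $\bar E$ of nonzero class.

Next pass to $S\wr_\Omega K$ and $S\wr_\Omega K_1$. Let $R$ be the tensor
product of $|\Omega|$ copies of the rational Steinberg representation of
$S$, with $K$ permuting the factors. It is absolutely irreducible, and its
dimension is $1$ modulo $2m$. Given $V$, choose a large prime $\ell$ with
$$\ell\equiv1\bmod|T|,\qquad\ell\equiv-1\bmod m,\qquad\eta(\ell)\neq1,$$
and a character $\chi:T\to\FF_\ell^\times$ with kernel $C_T(V)$. Let $W$ be
the reduction of $R$ modulo $\ell$, twisted by $\chi$. Then
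$\xi(|W|)\neq1$ and $|W|\equiv-1\bmod m$. By Lemma \ref{lem:basic} we may
pass to the semidirect product with $W$. We keep the subgroup unchanged,
which multiplies the degree by the odd number $|W|$.

The affine action on $W$ is suitable. As $\ell$ is large, some vector is
fixed only by those elements of $S\wr_\Omega K_1$ which act trivially on
$W$. Such an element centralises $S^\Omega$, so it lies in $K_1$ and acts
trivially on $\Omega$ and on $R$. It therefore maps trivially to $J$ and
lies in the kernel of $\chi$. Thus $W$ serves $V$. We do this for each $V$
in turn. Finally, if $\bar h=0$, we pass to $K\times S$ and $K_1\times1$,
which multiplies the class by the even number $|S|$.
\end{proof}

\begin{lem} \label{lem:lift}
Let $(K,h,K_1,f)$ be a datum over a group $B$, let $B'\to B$ be an
epimorphism of finite groups with abelian kernel $M$, and let
$z\in H_2(B')$ map to the class of the datum. Then there is a visible pair
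$(K',h')$ mapping onto $(K,h)$, with a lift $f':K_1'\to B'$ of $f$ on the
preimage $K_1'$ of $K_1$, such that $f'_*(\tr h')\equiv z$ modulo the image
of $H_2(M)$.
\end{lem}

\begin{proof}
Let $\hat B$ be a Schur cover of $B'$ divided by the image of $H_2(M)$. The
preimage $\hat M$ of $M$ in $\hat B$ is abelian. Let $\phi:\pi_{g'}\to B$
be an epimorphism whose class is that of the datum, and lift the images of
the standard generators to elements $a_i,b_i$ of $\hat B$. These define a
homomorphism to $B'$ of class congruent to $z$ exactly when
$\prod_i[a_i,b_i]=z$ in $\hat B$.

As the lifts vary, the left side is an affine function on $\hat M^{2g'}$.
Since $\phi$ is onto, its linear part has image $[\hat M,\hat B]$. Modulo
this subgroup $\hat B$ is a central extension of $B$, so there the product
is determined by $[\phi]$ and equals $z$. Hence the number of lifts of
$\phi$ to $B'$ of class congruent to $z$ is $|M|^{2g'}/|[\hat M,\hat B]|$.

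Let $n=|K:K_1|$, and let $K^\circ$ be the pullback of $B'\wr S_n$ along the
map $K\to B\wr S_n$ induced by $f$. For an epimorphism $\rho:\pi_g\to K$ of
class $h$, each lift of $f\rho|_{\pi'}$ to $B'$ comes from $|M|^{n-1}$
lifts of $\rho$ to $K^\circ$. The number of lifts satisfying the condition
on the class is therefore a positive constant times $(|M|^n)^{2g-2}$, and
$\xi$ does not vanish on this function.
\end{proof}

\begin{pro} \label{pro:realise}
Let $E$ be admissible and $h_0\in H_2(E)$. For a suitable $\eta$ there is a
datum over $E$ of class $h_0$ and of degree $n$ with $\eta^n=1$. If $E$ is
nilpotent, then $\eta^n$ can be prescribed arbitrarily.
\end{pro}

\begin{proof}
There is a nilpotent normal subgroup $F$ of $E$ such that $\bar E=E/F$ is
as in Lemma \ref{lem:excess}; take $F=E$ if $E$ is nilpotent. The chief
factors of $E$ below $F$ are $\bar E$-modules. Apply Lemma \ref{lem:excess}
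to their duals and to the image of $h_0$, with $s$ large in terms of $E$.
We lift the datum through a chief series by means of Lemma \ref{lem:lift},
which preserves the degree and the lower bounds on cohomology.

So let $M\leq F$ be a minimal normal subgroup of $E$, and suppose that we
have a datum over $E_0=E/M$ whose class is the image of $h_0$. Cocycles
whose classes are independent modulo $H^1(E_0,M^*)$ define an epimorphism
$$K_1\to B=(M^*)^j\rtimes E_0$$
over $E_0$, as in \cite{Ga}, where $j$ may be taken as large as we need.
Let $z_B\in H_2(B)$ be the class of this datum over $B$.

Suppose that $|M|=t$ is prime. If $E$ does not split over $M$, apply Lemma
\ref{lem:lift} to $E\to E_0$ and $h_0$. Here $H_2(M)=0$, and every lift is
onto. If $E$ splits, let $B'=(M\times(M^*)^j)\rtimes E_0$. Using the
splittings we find a class $z\in H_2(B')$ which maps to $z_B$ and to $h_0$.
We may add to $z$ any class $v\wedge w$, with $v$ a fixed generator of $M$
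and $w\in(M^*)^j$. These $t^j$ classes are distinct, as is seen in the
central extension of $B'$ given by the invariant pairing
$M\times(M^*)^j\to\FF_t^j$. A lift to $B'$ which does not map onto $E$ is
determined by a section $E_0\to E$. If $t^j$ exceeds the number of
sections, we can choose $z$ different from the classes of all such lifts.
Lemma \ref{lem:lift} then gives the required datum.

A noncyclic chief factor occurs only if $E$ is a section of
$S_4\times C_n$ which is not supersolvable. We may put it last. Then
$E=M\rtimes E_0$, where $M\cong M^*$ has order $4$ and a normal Sylow
$3$-subgroup of $E_0$ acts on $M$ without nonzero fixed points. All
homology and cohomology of $E_0$ with coefficients in $M$ vanishes, so
$$H_2(M^i\rtimes E_0)=H_2(E_0)\oplus(\Lambda^2M^i)_{E_0}.$$
For $i=1$ the second summand is $\FF_2$.

Take $j=3$ and $B'=M^4\rtimes E_0$. Each $v\in\FF_2^4$ defines a map
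$B'\to E$ by forming the linear combination of the four coordinates. For
$z\in H_2(B')$, the second component of the image of $z$ is a quadratic
form $q(v)$. Choose $z$ over $z_B$ so that $v_1v_4$ occurs in $q$. This is
possible by adding a class $a\wedge b$ with $a$ in the first and $b$ in the
fourth copy of $M$, and it is not affected by the image of $H_2$ of the
fourth copy. Lemma \ref{lem:lift} thus yields a lift whose form $q$ is
nonzero. If the second component of $h_0$ is $1$, use a $v$ with $q(v)=1$;
the resulting map to $E$ is onto, since a map into a complement would give
$q(v)=0$. If it is $0$, use a nonzero isotropic vector in $\FF_2^3\times0$;
the resulting map is onto, since $K_1$ maps onto $B$.
\end{proof}

We now recall the character triple conjecture. Let $G$ be normal in $A$,
let $Z\leq Z(G)$ be a $p$-subgroup, and let $B$ be a block of $G$ with
defect groups different from $Z$. Replace $A$ by the stabiliser of $Z$ and
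$B$. Let $X$ be the set of $G$-orbits of pairs $(\sigma,\theta)$ with
$\sigma\in\Ch(G|Z)$ and $\theta\in\Irr(G_\sigma,B)$. The conjecture asks
for an $A$-equivariant, defect-preserving bijection between the two parts
of $X$ given by the parity of $|\sigma|$, such that corresponding pairs
have $G$-block isomorphic character triples in the sense of \cite[3.6]{Sp}.

One may use normal chains only \cite[6.10]{Sp}, and for these the condition
on centralisers of defect groups is automatic (see \cite[\S2]{Ros}). For
orbits of $(\sigma,\theta)$ and $(\sigma',\theta')$ with the same
stabiliser $I$, what remains is the following. There should be projective
representations $\CP$ of $I_\sigma$ and $\CP'$ of $I_{\sigma'}$, associated
with $\theta$ and $\theta'$, which have the same factor set on $I/G$ and
the same scalars on $C_A(G)$. In addition, for $G\leq J\leq I$ and any
irreducible projective representation $\CQ$ of $J/G$ with the inverse
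factor set, the blocks of $\CP\otimes\CQ$ and $\CP'\otimes\CQ$ on
$J_\sigma$ and $J_{\sigma'}$ should induce to the same block of $J$.

\begin{proof}[Proof of Theorem \ref{Theorem2}]
If $O_p(G)\neq Z$, the usual involution on chains changes parity and
preserves stabilisers, and there is nothing to prove. So assume $O_p(G)=Z$,
and use normal chains.

Let $GC_A(G)\leq I\leq A$, and let $\Gamma=(kI)^G$, an algebra graded by
$I/G$. Let $x\in X^I$ be represented by $(\sigma,\theta)$, and choose $\CP$
with a factor set $\alpha$ whose values are roots of unity. If $c$ is the
sum of a $G$-class in $I$, then $\CP(c|_{I_\sigma})$ is an integral scalar.
Reducing these scalars defines a linear map $\omega:\Gamma\to k$. The last
term $Q$ of $\sigma$ is normal in $I_\sigma$, so class sums outside
$C_I(Q)$ contribute $0$, and $\omega$ factors through $\Br_Q$. It follows
that $\omega(B)=1$, and that $\omega(c)\omega(c')=\alpha(a,a')\omega(cc')$
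in $k$ for $c$, $c'$ of degrees $a$, $a'$.

For $x,y\in X^I$ write $x\sim_I y$ if they have the same defect and admit
projective representations with the same factor set, the same scalars on
$C_A(G)$ and the same $\omega$. In the nilpotent case require also
$r(x)\equiv\pm r(y)\bmod p$. This is an equivalence relation, compatible
with conjugation and with shrinking $I$. If a class sum of $J$ has
homogeneous components $c_a$, then its part in $J_\sigma$ acts in
$\CP\otimes\CQ$ by a scalar which reduces to $\sum_a\omega(c_a)\CQ(a)$.
Hence $x\sim_Iy$ implies the block condition above. We claim that
\begin{equation} \label{eq:claim}
\sum_{x\in X^I,\ x\sim_Ix_0}\epsilon(x)=0\qquad\text{for all $I$ and all
$x_0\in X^I$.}
\end{equation}
Granting this, descending induction on $I$ shows that the same holds for
the sum over those $x\sim_Ix_0$ whose stabiliser is exactly $I$. The
stabiliser in $A$ of this set acts on it with all point stabilisers equal
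to $I$, so its even and odd parts are equivariantly isomorphic.
Transporting these isomorphisms by $A$ proves the theorem.

To prove (\ref{eq:claim}), replace $I$ by the cyclic central extension,
inflated from $I/G$, on which the projective representation for $x_0$
becomes an ordinary one. Its scalars on $C=C_I(G)$ form an $I$-stable
linear character $\nu$, and its map $\omega_0$ is an $I$-stable algebra
homomorphism. Apart from the numerical conditions, $x\sim_Ix_0$ now means
that $\theta$ has an extension to $I_\sigma$ lying over $\nu$ with
$\omega=\omega_0$. Let $X_\nu$ consist of the $x\in X$ with $\theta$ over
$\nu|_{Z(G)}$. Bars will denote images modulo $\ker\nu$, so $\bar C$ is
central in $\bar I$.

The following is a form of Dade's ramification group \cite{Da73}. Let
$\bar\Gamma$ be the image of $\Gamma B$ in $k\bar I$, multiplied by the
idempotent of $\nu$ on $\bar C_{p'}$. It is graded by $E=I/GC$. Its
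identity component is central and local, being generated by the images of
$Z(kG)B$ and $\bar C$. The maps $\omega$ of projective representations with
scalars $\nu$ on $C$ factor through $\bar\Gamma$. Let $E_1$ be the normal
subgroup of $E$ formed by the degrees of the homogeneous units. A
homomorphism $\bar\Gamma\to k$ vanishes in all other degrees. Define $N$ by
$N/GC=O_{p'}(E_1)$.

The homogeneous units $v$ with degree in $N/GC$ and $\omega_0(v)=1$ form a
central extension of $N/GC$ by a group of $p$-power exponent. It has a
unique splitting $a\mapsto v_a$. Hence
$$e=|N:GC|^{-1}\sum_{a\in N/GC}v_a$$
is an $\bar I$-stable idempotent of $k\bar N$, and
$(\bar I,\bar N,\bar C_p,e,\nu|_{\bar C_p})$ is a system. Its chains
correspond to those in $\Ch(G|Z)$.

Let $(\sigma,\theta)$ represent $x\in X_\nu$. Choose a preimage of $v_a$ in
$\Gamma$ of degree $a$, and lift its image under $\Br_Q$ to a
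$G_\sigma$-stable element of $\CO I_\sigma$ of degree $a$. A power of this
element lies in $\CO[G_\sigma C]$ and acts invertibly in $\theta\cdot\nu$.
So the coset $a$ meets $I_\sigma$, and our element intertwines $\theta$
with its conjugate by $a$. Thus $N$ fixes $x$. As $N/GC$ is a $p'$-group,
we can rescale a projective representation of $N_\sigma$ so that
$\omega(v_a)=1$ for all $a$ and so that it affords an extension
$\hat\theta$ of $\theta\cdot\nu$. The characters over $\theta\cdot\nu$ are
the $\hat\theta\beta$ with $\beta\in\Irr(N/GC)$, and by the formula for $e$
only $\hat\theta$ lies in $\Irr(\bar N_\sigma,e)$. Therefore
$(\sigma,\theta)\mapsto(\sigma,\hat\theta)$ identifies $X_\nu$ with the set
of pairs of our system, equivariantly, and multiplies $\lambda$ by a
constant.

Let $x\in X_\nu^I$. If $x\sim_Ix_0$, then $\hat\theta$ extends to
$\bar I_\sigma$. Conversely, the map $\omega$ of any such extension differs
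from $\omega_0$ by a homomorphism $\delta:E_1\to k^\times$ which is trivial
on $O_{p'}(E_1)$. Since $E$ is admissible, $[E,E]$ is nilpotent or a
$\{2,3\}$-group, and so has a normal $p$-complement. Hence $\delta$ is
trivial on $E_1\cap[E,E]$ and extends to $E$. Twisting by a linear
character of $E$, we achieve $\omega=\omega_0$.

So the sum in (\ref{eq:claim}) runs over those $I/N$-fixed pairs of our
system which have $\alpha_x=1$ and a given defect, and in the nilpotent
case a given residue up to sign. The group $I/N$ is admissible. Apply
Propositions \ref{pro:marks} and \ref{pro:realise} to every
$h_0\in H_2(I/N)$, and in the nilpotent case to every character of
$\FF_p^\times/\{\pm1\}$. Orthogonality of characters gives
(\ref{eq:claim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem1}]
By \cite[Theorem A]{Ros}, the character triple conjecture holds for a
finite group if it holds for all covering groups of the nonabelian simple
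groups $S$ involved in it. By Theorem \ref{Theorem2}, it suffices to show
that $\Out(S)$ is admissible unless $S$ is excluded. We use the
classification and \cite[2.5.12]{GLS}.

For alternating and sporadic groups, $\Out(S)$ is abelian. For type
$D_{2n}$ it embeds in some $S_4\times C_f$. In all other cases it is an
extension of a cyclic group $\Delta$ by a subgroup of some $C_f\times C_2$.
It is then supersolvable, and the kernel of its action on
$\Delta/\Phi(\Delta)$ is nilpotent. The quotient by this kernel has order
at most $2$, unless $S$ is linear or unitary, where it is the group
$\Theta$.
\end{proof}

\begin{rem}
Uno's congruences are essential to the method. For example,
$s_{C_2\times C_2,0}(g)=(2^{2g}-1)(2^{2g-1}-2)$ is sent by $\xi$ to
$2(4\eta(2)-1)(\eta(2)-1)$. This is zero for $\eta=1$, and so is the
constant $c(\eta)$ in Lemma \ref{lem:psl}.
\end{rem}

\begin{rem}
The excluded groups are lost only in Lemma \ref{lem:excess}. If that lemma
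held for all groups $C_n\times C_2$ and $C_n$, with no condition on $n$ or
$p\geq5$, then the arguments above would remove the exception from Theorem
\ref{Theorem1}. We have not been able to prove this.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BrPu} M. Brou\'e and L. Puig, {\it A Frobenius theorem for
blocks}, Invent. Math. {\bf 56} (1980), 117--128.

\bibitem{Da73} E. C. Dade, {\it Block extensions}, Illinois J. Math.
{\bf 17} (1973), 198--272.

\bibitem{Da94} E. C. Dade, {\it Counting characters in blocks, II},
J. Reine Angew. Math. {\bf 448} (1994), 97--190.

\bibitem{Ga} W. Gasch\"utz, {\it Die Eulersche Funktion endlicher
aufl\"osbarer Gruppen}, Illinois J. Math. {\bf 3} (1959), 469--476.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\it The
classification of the finite simple groups, Number 3}, Amer. Math. Soc.,
1998.

\bibitem{Ha} P. Hall, {\it The Eulerian functions of a group}, Quart. J.
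Math. {\bf 7} (1936), 134--151.

\bibitem{IN} I. M. Isaacs and G. Navarro, {\it New refinements of the McKay
conjecture for arbitrary finite groups}, Ann. of Math. {\bf 156} (2002),
333--344.

\bibitem{KL} R. Kessar and M. Linckelmann, {\it Dade's ordinary conjecture
implies the Alperin--McKay conjecture}, arXiv:1802.05367.

\bibitem{KR} R. Kn\"orr and G. R. Robinson, {\it Some remarks on a
conjecture of Alperin}, J. London Math. Soc. {\bf 39} (1989), 48--60.

\bibitem{KP} B. K\"ulshammer and L. Puig, {\it Extensions of nilpotent
blocks}, Invent. Math. {\bf 102} (1990), 17--71.

\bibitem{Mo} B. Mortimer, {\it The modular permutation representations of
the known doubly transitive groups}, Proc. London Math. Soc. {\bf 41}
(1980), 1--20.

\bibitem{OAI} OpenAI, {\it The blockwise Alperin weight conjecture},
preprint (2026), github.com/openai/math.

\bibitem{Rob} G. R. Robinson, {\it Cancellation theorems related to
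conjectures of Alperin and Dade}, J. Algebra {\bf 249} (2002), 196--219.

\bibitem{Ros} D. Rossi, {\it A reduction theorem for the Character Triple
Conjecture}, arXiv:2402.10632.

\bibitem{Sp} B. Sp\"ath, {\it A reduction theorem for Dade's projective
conjecture}, J. Eur. Math. Soc. {\bf 19} (2017), 1071--1126.

\bibitem{Th} J. Th\'evenaz, {\it Equivariant $K$-theory and Alperin's
conjecture}, J. Pure Appl. Algebra {\bf 85} (1993), 185--202.

\bibitem{ThW} J. Th\'evenaz and P. J. Webb, {\it Homotopy equivalence of
posets with a group action}, J. Combin. Theory Ser. A {\bf 56} (1991),
173--181.

\bibitem{Tu} V. Turaev, {\it Dijkgraaf--Witten invariants of surfaces and
projective representations of groups}, J. Geom. Phys. {\bf 57} (2007),
2419--2430.

\bibitem{Uno} K. Uno, {\it Conjectures on character degrees for the simple
Thompson group}, Osaka J. Math. {\bf 41} (2004), 11--36.

\end{thebibliography}

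\end{document}
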